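\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\ask}{\mathord{?}}
\newcommand{\fork}{\mathord{\bullet}}
\newcommand{\halt}{\mathord{\dashv}}
\newcommand{\go}{\mathord{\triangleright}}

\title{Plane-walking automata and quantifier alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study sets of colourings of the discrete plane recognized by a finite automaton that walks on the plane and branches existentially and universally. We prove the conjecture of Hellouin de Menibus and Perrotin that these sets form a strict hierarchy according to the number of alternations. We also show that the existential and universal classes are incomparable from the third level on, that no existential class above the first is closed under intersection, and that unbounded alternation is stronger than bounded alternation.

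\keywords{plane-walking automata \and alternation \and subshifts \and symbolic dynamics}
\end{abstract}

\section{Introduction}

A \emph{subshift} is a set of colourings of the grid $\Z^2$ obtained by forbidding a family of finite patterns. Such a family can be specified by a logical formula, or by a machine that inspects the colouring. The simplest machine is a finite automaton with one walking head. On finite pictures these automata go back to Blum and Hewitt \cite{BH}, and their nondeterministic and alternating versions were compared by Kari and Moore \cite{KM}. Salo and T\"orm\"a \cite{ST} adapted walking automata to infinite colourings: the automaton is started from every cell, and no run may reject.

Hellouin de Menibus and Perrotin \cite{HP} added existential and universal branching to this model. Counting the alternations gives classes $\Sigma_n$ and $\Pi_n$ of subshifts. They proved that all these subshifts are sofic and that $\Sigma_1$ and $\Pi_1$ are incomparable, and they conjectured that the hierarchy is strict. To our knowledge, no two levels above the first have been separated. Sofic shifts are definable with one block of existential set quantifiers \cite{JT}, so the conjecture concerns a fine structure inside the first level of the monadic second order (MSO) hierarchy of \cite{JT,To,PT}.

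We prove the conjecture: each of $\Sigma_n$ and $\Pi_n$ is strictly contained in each of $\Sigma_{n+1}$ and $\Pi_{n+1}$. More precisely, $\Sigma_n\not\subseteq\Pi_n$ for all $n\ge2$ and $\Pi_n\not\subseteq\Sigma_n$ for all $n\ge3$. We do not decide whether $\Pi_2\subseteq\Sigma_2$, which is not needed for strictness. We also show that for $n\ge2$, the class $\Pi_{n+1}$ consists of the finite intersections of $\Sigma_n$ subshifts, and that the number of terms in the intersection gives a further infinite hierarchy.

Our proof is related to a pair of arguments that Pallen and T\"orm\"a \cite{PT} use for MSO logic. The first, which originates in \cite{To}, is a probe: one player names a pattern, and the opponent tests a single cell of it. The second, which follows Kass and Madden \cite{KaMa}, exchanges two patterns that look the same from their border, there being more patterns than borders. We use a similar probe for the two innermost phases of our automata, and the exchange to hide its outcome from a walking head. A random nesting of AND--OR trees, like those of Sipser \cite{Si}, then carries the exchange through one alternation at a time.

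The closest earlier result is Geffert's theorem \cite{Ge} that alternation gives a strict hierarchy for two-way automata on finite words with polynomially many states; see \cite{BGR,LR} for its predecessors on sublogarithmic space. Once the plane is rolled into a torus, our proof of $\Sigma_n\not\subseteq\Pi_n$ follows the same general plan. The other direction meets an obstacle that is absent on finite words. The starting cell is a universal choice that every automaton gets for free, and it makes the dual examples collapse (Example~\ref{ex:dual}). We overcome it by giving each cell more tasks than one run can carry out.

\section{Preliminaries}

\subsection{Plane-walking automata}

Let $\A$ be a finite alphabet. A \emph{configuration} is an element of $\A^{\Z^2}$, and the subshifts are the closed and translation invariant sets of configurations.

\begin{definition}
An \emph{(alternating plane-walking) automaton} $\B$ over $\A$ has a finite set $Q$ of states, containing an initial state $q_0$ and two terminal states $\acc$ and $\rej$. Each nonterminal state $q$ has an \emph{owner}, which is one of two players $\exists$ and $\forall$, and for each $a\in\A$ a nonempty set of transitions
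\[
\delta(q,a)\subseteq Q\times\{(0,0),(\pm1,0),(0,\pm1)\}.
\]
\end{definition}

A configuration $x$ determines a game whose \emph{positions} are the pairs $(\vec v,q)\in\Z^2\times Q$. If $q$ is nonterminal, its owner picks $(q',\vec u)\in\delta(q,x_{\vec v})$, and the play moves to $(\vec v+\vec u,q')$. Player $\forall$ wins the plays that reach $\rej$. Player $\exists$ wins all others, including the infinite ones. Every position is \emph{won} by exactly one player, namely the one who has a winning strategy from it.

The positions $(\vec v,q_0)$ are called \emph{starts}. We write $X(\B)$ for the set of configurations in which $\exists$ wins every start, and $\Alt$ for the class of all sets $X(\B)$.

\begin{definition}
An automaton is a \emph{$\Sigma_n$-automaton} if its states can be given \emph{ranks} in $\{0,\dots,n\}$ so that
\begin{itemize}
\item $q_0$ has rank $n$, and exactly the terminal states have rank $0$,
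\item no transition increases the rank, and
\item a state of rank $k\ge1$ is owned by $\exists$ if and only if $n-k$ is even.
\end{itemize}
The \emph{$\Pi_n$-automata} are defined with $\forall$ in place of $\exists$. The corresponding classes of sets $X(\B)$ are denoted $\Sigma_n$ and $\Pi_n$.
\end{definition}

Clearly $\Sigma_n\cup\Pi_n\subseteq\Sigma_{n+1}\cap\Pi_{n+1}$. We always assume that \emph{a transition that lowers the rank does not move the head}. This is arranged by splitting such transitions in two.

\begin{remark}
In \cite{HP}, symbols are attached to states and a run succeeds by going on forever. These differences, as well as longer moves, are absorbed by inserting deterministic steps, which can be given to either player. The classes are therefore the same.
\end{remark}

\begin{property}[\cite{HP}]\label{prop:hp}
Every $X(\B)$ is a sofic subshift. The classes $\Sigma_1$ and $\Pi_1$ are incomparable.
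\end{property}

\subsection{Periodic configurations}

Fix a height $h$. A \emph{column} is a map $\Z/h\Z\to\A$. Its rows are numbered $0,\dots,h-1$ from the bottom up. A \emph{word} is a nonempty finite sequence of columns. We identify a word $z$ with the configuration obtained by repeating it horizontally and vertically. The game on $z$ commutes with translations by periods, so we can play it on the finite torus without changing the winners. From now on, positions are taken on this torus. If the automaton has $s$ states, each column carries $hs$ positions.

Let $p$ be a position of rank $k\ge1$, owned by $P$. A \emph{route} from $p$ is a sequence of moves from $p$ of one of the following two kinds.
\begin{itemize}
\item It stays in rank $k$ until its last move, which leads to a position of lower rank won by $P$.
\item It stays in rank $k$ forever, and $P=\exists$.
\end{itemize}
Since $P$ makes all moves until the rank drops, $P$ wins $p$ if and only if there is a route from $p$.

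Let $B$ be an occurrence of a word in $z$. A finite route \emph{settles} in $B$ if its last position lies in $B$. An infinite route settles in $B$ if it eventually stays in $B$. A route settles in at most one of any family of disjoint occurrences.

\section{Blocks}

In this section we build words whose value can be computed with $k$ phases of branching, but is hidden from an automaton whose phases come in the wrong order.

\subsection{An evaluation game}

Consider the symbols $\square,0,1,\hat0,\hat1,\fork,\ask,\halt$. For $k\ge2$ and a player $P$ with opponent $\bar P$, we define a procedure $E_k^P$. The head moves to the right one cell at a time, and ignores all symbols but the following.
\begin{itemize}
\item On $\halt$, player $P$ loses.
\item If $k\ge3$, then on $\fork$ player $P$ either continues, or moves the head one cell down and switches to $E_{k-1}^{\bar P}$.
\item If $k=2$, then on $\ask$ player $P$ either continues, or moves the head one cell right and starts the probe.
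\end{itemize}
In the \emph{probe}, $\bar P$ chooses up or down and moves the head in that direction for zero or more steps. He loses if it reads a symbol other than $0$ or $1$. When he stops on a bit $b$, the head moves right to the first symbol in $\{\hat0,\hat1\}$, and $P$ wins if and only if that symbol is $\hat b$.

Give rank $j$ to the states of $E_j$ and rank $1$ to those of the probe. Then $E_k^\exists$ is a $\Sigma_k$-automaton and $E_k^\forall$ is a $\Pi_k$-automaton. We write $E^P$ for the version that forgets the index and reacts to both $\fork$ and $\ask$. It is also a finite automaton.

For a symbol $a$, let $a_i$ be the column with $a$ in row $i$ and $\square$ elsewhere. We identify $u\in\{0,1\}^{h-1}$ with the column that has $\square$ in row $0$ and the bits of $u$ above it, and write $\hat u$ for the same column with hats on the bits. Fix a \emph{reference} $v\in\{0,1\}^{h-1}$, and put $t_2=\halt_2\,\hat v$ and $t_k=\halt_k$ for $k\ge3$.

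\begin{definition}
A \emph{$1$-block} is a word $\ask_2u_1\,\ask_2u_2\cdots\ask_2u_m$ with $u_i\in\{0,1\}^{h-1}$. It is \emph{lost} if $v$ is one of the $u_i$, and \emph{won} otherwise.

For $2\le k\le h-2$, a \emph{$k$-block} is a word $\fork_{k+1}B^1\cdots B^m\,t_k$, where the \emph{subblocks} $B^i$ are $(k-1)$-blocks. It is \emph{won} if some subblock is lost, and \emph{lost} otherwise.
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{c|ccccccc}
3&\fork&\square&1&\square&0&\square&\hat0\\
2&\square&\ask&0&\ask&1&\halt&\hat1\\
1&\square&\square&1&\square&1&\square&\hat1\\
0&\square&\square&\square&\square&\square&\square&\square
\end{array}
\]
\caption{A $2$-block of height $4$. It is won, since its second column of bits equals the reference.}
\end{figure}

\begin{property}\label{prop:eval}
Let $k\ge2$, and start $E_k^P$ or $E^P$ in row $k$ of the first column of a $k$-block. Then every play is finite and stays in the block, and $P$ wins if and only if the block is won.
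\end{property}

\begin{proof}
For $k=2$, player $P$ must select some $u_i$ before reaching $\halt$, and survives the probe exactly when $u_i=v$. For $k\ge3$, the only symbols of row $k$ that are not ignored are the $\fork$ at the beginning of each subblock and the final $\halt$. So $P$ must select a subblock and hand it to $\bar P$, and we conclude by induction. \qed
\end{proof}

\subsection{Exchanging blocks}

Fix a $\Sigma_n$- or $\Pi_n$-automaton $\B$ with $s$ states. Its initial state plays no role in this subsection. Let $P_k$ be the owner of rank $k$, and let $P_{n+1}$ be the opponent of $P_n$.

A \emph{crossing} of a word $B$ is a sequence of moves of constant rank that begins in the first or last column of $B$ and stays in $B$ until its last move, which leaves $B$. Its \emph{type} records the side, row and state of its first and last positions. There are at most $(2hs)^2$ types, and the set of types that occur depends only on $B$. This is the classical crossing table of a two-way automaton \cite{Sh}. We write $B\sim B'$ if $B$ and $B'$ have the same length and the same set of crossing types. If $B\sim B'$, then $UBV\sim UB'V$ for all words $U$ and $V$, because each passage through $B$ can be replaced by a crossing of $B'$ of the same type.

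\begin{definition}
Let $z=CB$ and $z'=CB'$. The replacement of $B$ by $B'$ in $z$ is \emph{$k$-safe} if $B\sim B'$, and every position in $C$ of rank at most $k$ that is won by $P_{k+1}$ in $z$ is also won by $P_{k+1}$ in $z'$.
\end{definition}

Since words are read on a torus, this definition applies to an occurrence of $B$ anywhere in $z$. If $B\sim B'$, the replacement is always $0$-safe.

\begin{lemma}\label{lem:reroute}
Suppose that replacing $B$ by $B'$ in $z$ is $k$-safe. Let $p$ be a position of rank $k+1$ outside $B$, and let $\rho$ be a route from $p$ in $z$ that does not settle in $B$. Then there is a route $\rho'$ from $p$ in $z'$. Moreover, $\rho'$ settles in an occurrence disjoint from $B'$ only if $\rho$ does.
\end{lemma}

\begin{proof}
The route $\rho$ begins outside $B$ and does not settle in it, so every visit to $B$ ends with a move out of $B$. That move does not lower the rank. Hence every visit is a crossing, and we obtain $\rho'$ by replacing each of them with a crossing of $B'$ of the same type.

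If $\rho$ is infinite, so is $\rho'$. Otherwise both have the same last position. It lies outside $B$ and has rank at most $k$, so $P_{k+1}$ still wins it in $z'$. Thus $\rho'$ is a route. The last claim holds because $\rho$ and $\rho'$ differ only during their visits to $B$ and $B'$. \qed
\end{proof}

\begin{lemma}\label{lem:hard}
For all large enough $h$, there exist a reference $v$ and, for each $1\le k\le n$, a random pair $(W_k,L_k)$ of $k$-blocks with the following properties.
\begin{enumerate}
\item The block $W_k$ is always won, $L_k$ is always lost, and $W_k\sim L_k$. Their length is not random and is at most $3h^{2k}$.
\item For every word $C$, the replacement of $W_k$ by $L_k$ in $CW_k$ is $k$-safe with probability at least $1-2sk/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with $k=1$. The \emph{profile} of a word consists of its set of crossing types, together with the set of rank $1$ positions in its first and last columns from which some route never leaves the word. A finite route of rank $1$ ends in a terminal state, so the profile does not depend on the surroundings of the word. There are at most $2^{(2hs)^2+2hs}=2^{O(h^2)}$ profiles.

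To every set of $h^2$ elements of $\{0,1\}^{h-1}$, associate the $1$-block that lists it in lexicographic order. There are at least $(2^{h-1}/h^2)^{h^2}=2^{(1-o(1))h^3}$ such sets. For large $h$, two distinct ones $U$ and $U'$ therefore give the same profile. Choose $v\in U\setminus U'$, and let $L_1$ and $W_1$ be the blocks of $U$ and $U'$. They have length $2h^2$.

Let $p$ be a position of rank $1$ in $C$, and consider a route from $p$ in $CW_1$. If it does not settle in $W_1$, Lemma~\ref{lem:reroute} with $k=0$ gives a route in $CL_1$. If it does, we exchange its crossings up to its last entry into the block, and continue with a route inside $L_1$, which exists because the profiles agree. The same argument applies with the two blocks swapped. So $p$ has the same winner in $CW_1$ and $CL_1$, and the replacement is $1$-safe.

Now suppose that the pair of level $k<n$ has been defined. Let $m=h^2$. Take independent copies $(W^1,L^1),\dots,(W^m,L^m)$ of it and an independent uniform index $j\in\{1,\dots,m\}$. Put
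\[
L_{k+1}=\fork_{k+2}\,W^1\cdots W^m\,t_{k+1},
\]
and let $W_{k+1}$ be the same word with $W^j$ replaced by $L^j$. The length is multiplied by $h^2$ and increased by at most $3$ at each level, so item~1 holds.

Fix $C$, and put $z=CL_{k+1}$ and $P=P_{k+1}$. For each position of rank $k+1$ in the first or last column of $L_{k+1}$ that $P$ wins in $z$, select a route. There are at most $2hs$ selected routes, and the selection does not depend on $j$. Consider two events.
\begin{itemize}
\item[(a)] No selected route settles in $W^j$. This fails with probability at most $2hs/m=2s/h$.
\item[(b)] Replacing $W^j$ by $L^j$ in $z$ is $k$-safe. Given $j$, the rest of $z$ is independent of $(W^j,L^j)$, so this fails with probability at most $2sk/h$.
\end{itemize}
Assume that both hold. Let $p$ be a position in $C$ of rank at most $k+1$ that $P$ wins in $z$. We claim that $P$ wins $p$ in $CW_{k+1}$.

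If $p$ has rank at most $k$, this is (b). Otherwise, take a route from $p$. If it ever enters $L_{k+1}$, it first does so at a position of rank $k+1$ in the first or last column, and $P$ wins that position. From there we follow the selected route instead. In either case, by (a), we have a route from $p$ that does not settle in $W^j$. The claim now follows from (b) and Lemma~\ref{lem:reroute}.

By contraposition, every position in $C$ of rank at most $k+1$ that the opponent $P_{k+2}$ wins in $CW_{k+1}$ is also won by $P_{k+2}$ in $CL_{k+1}$. Thus the replacement of $W_{k+1}$ by $L_{k+1}$ is $(k+1)$-safe. \qed
\end{proof}

\section{The hierarchy}

\begin{theorem}\label{thm:main}
For all $n\ge1$, each of $\Sigma_n$ and $\Pi_n$ is a proper subclass of each of $\Sigma_{n+1}$ and $\Pi_{n+1}$. The classes $\Sigma_n$ and $\Pi_n$ are incomparable for all $n\ne2$. The union of all levels is a proper subclass of $\Alt$.
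\end{theorem}

We derive this from Theorems~\ref{thm:ex} and~\ref{thm:un} at the end of the section.

\subsection{Existential classes}

Add a symbol $\go$ to the alphabet. For $n\ge2$, let $X_n$ be the subshift of the automaton that runs $E_n^\exists$ when started on $\go$, and accepts at once when started elsewhere. Define $X_\infty$ in the same way from $E^\exists$. Then $X_n\in\Sigma_n$ and $X_\infty\in\Alt$.

\begin{theorem}\label{thm:ex}
For all $n\ge2$, neither $X_n$ nor $X_\infty$ belongs to $\Pi_n$.
\end{theorem}

\begin{proof}
Suppose that a $\Pi_n$-automaton $\B$ with $s$ states recognizes $X\in\{X_n,X_\infty\}$. Then $P_n=\forall$. For large $h$ and $m=h^2$, take independent copies $(W^1,L^1),\dots,(W^m,L^m)$ of the pair of level $n-1$ from Lemma~\ref{lem:hard}, and an independent uniform index $j$. Put
\[
z=\go_n\,\fork_{n+1}\,W^1\cdots W^m\,t_n,
\]
and let $z'$ be obtained by replacing $W^j$ with $L^j$. By Property~\ref{prop:eval}, we have $z\notin X$ and $z'\in X$.

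Since $z\notin X(\B)$, player $\forall$ wins some start $p$ in $z$. Choose $p$ and a route from it, depending only on $z$. With probability at least $1-2/h^2-2sn/h>0$, the block $W^j$ does not contain $p$, the route does not settle in $W^j$, and the replacement is $(n-1)$-safe. Then $\forall$ wins $p$ in $z'$ by Lemma~\ref{lem:reroute}. This contradicts $z'\in X(\B)$. \qed
\end{proof}

\begin{corollary}
For each $n\ge2$, it is undecidable whether the subshift of a given $\Sigma_n$-automaton belongs to $\Pi_n$.
\end{corollary}

\begin{proof}
No algorithm separates the Wang tile sets with no tiling from those with a totally periodic tiling \cite{GK}. Given a tile set with set of tilings $T$, we can compute a $\Sigma_n$-automaton for $X_n\times T$: it checks the tile at its starting cell against its neighbours, and then proceeds as before. If $T$ is empty, then $X_n\times T\in\Pi_n$.

Suppose that $T$ contains a totally periodic $y$ and that a $\Pi_n$-automaton recognizes $X_n\times T$. On a configuration $x$, player $\forall$ can choose one of the finitely many translates $y'$ of $y$, and this automaton can then be simulated on $(x,y')$ by tracking the position in $y'$ in the state. This gives $X_n\in\Pi_n$, contradicting Theorem~\ref{thm:ex}. \qed
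\end{proof}

\subsection{Universal classes}

Exchanging the two players in the last subsection does not give a separation.

\begin{example}\label{ex:dual}
Let $n\ge2$, and define a subshift like $X_{n+1}$, but with $E_{n+1}^\forall$. It requires that $\exists$ wins $E_n^\exists$ below every $\fork$ that has a $\go$ to its left with no $\halt$ in between. This subshift is already in $\Sigma_n$. When started on $\fork$, player $\exists$ either steps down and plays $E_n^\exists$, or walks to the left and loses if she meets $\go$ before $\halt$. All other starts accept.
\end{example}

Write $\Sigma_n^{(r)}$ for the class of intersections of $r$ subshifts in $\Sigma_n$.

\begin{theorem}\label{thm:un}
Let $n\ge2$. Then $\Pi_{n+1}=\bigcup_{r\ge1}\Sigma_n^{(r)}$, and $\Sigma_n^{(r+1)}\not\subseteq\Sigma_{n+1}^{(r)}$ for all $r\ge1$. In particular, $\Sigma_n$ is not closed under intersection, and $\Pi_{n+1}\not\subseteq\Sigma_{n+1}$.
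\end{theorem}

The two assertions are Lemmas~\ref{lem:inter} and~\ref{lem:tasks}.

\begin{lemma}\label{lem:inter}
For all $n\ge2$, we have $\Pi_{n+1}=\bigcup_{r\ge1}\Sigma_n^{(r)}$.
\end{lemma}

\begin{proof}
A finite intersection of $\Sigma_n$ subshifts is recognized by letting $\forall$ choose which automaton to run.

Conversely, let $\B$ be a $\Pi_{n+1}$-automaton. Call a position \emph{accessible} if it can be reached from a start using only moves out of states of rank $n+1$. Player $\forall$ makes all these moves, and loses if he makes them forever. Hence a configuration is in $X(\B)$ if and only if $\exists$ wins every accessible position of rank at most $n$.

For each state $q$ of rank at most $n$, define an automaton $\B_q$. When it is started at $\vec v$, player $\exists$ either runs $\B$ from $(\vec v,q)$, or asks $\forall$ to prove that $(\vec v,q)$ is accessible. In the second case, $\forall$ walks backwards. He repeatedly picks a transition from a state of rank $n+1$ into the current state and makes the opposite move. He loses if there is no such transition, or if the symbol he finds does not allow the one he picked. He wins if he reaches $q_0$.

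The first choice has rank $n$, and the backward walk can be given rank $n-1\ge1$. So $\B_q$ is a $\Sigma_n$-automaton, and $X(\B)=\bigcap_qX(\B_q)$. \qed
\end{proof}

\begin{lemma}\label{lem:tasks}
For all $n\ge2$ and $r\ge1$, we have $\Sigma_n^{(r+1)}\not\subseteq\Sigma_{n+1}^{(r)}$.
\end{lemma}

\begin{proof}
Add two \emph{task symbols} $\circ$ and $\odot$, and symbols $\go^0,\dots,\go^{r+1}$. For $1\le l\le r+1$, we define a subshift $Y_l$ by an automaton that accepts at once unless it is started on a task symbol. In that case $\exists$ has two options.
\begin{itemize}
\item She moves right to the first $\go^l$.
\item She chooses up or down, and moves in that direction for zero or more steps, losing if she leaves the task symbols. She stops on a symbol $\odot$, and moves right to the first $\go^0$.
\end{itemize}
After either option, the head moves one cell right, up to the first $\fork$, and one cell down, and then runs $E_n^\exists$. All choices made before $E_n^\exists$ belong to $\exists$, so $Y_l\in\Sigma_n$. Let $Y=Y_1\cap\dots\cap Y_{r+1}$.

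Suppose that $Y$ is the intersection of the subshifts of $r$ many $\Sigma_{n+1}$-automata. We regard their disjoint union as one automaton $\B$ with $s$ states, $r$ of which are initial. Each cell then carries $r$ starts, and a configuration is in $Y$ if and only if $\exists$ wins all of them. Note that $P_{n+1}=\exists$. Below, $n$, $r$ and $s$ are fixed and $h$ tends to infinity.

\smallskip\noindent\emph{The configurations.}
Let $c=2n+2$ and $M=\binom{h-1}{c}=\Theta(h^{2n+2})$. For every $c$-element set $S\subseteq\{1,\dots,h-1\}$, form the column with $\square$ in row $0$, with $\odot$ in the rows of $S$, and with $\circ$ in the other rows. Let $T$ be a word that lists these $M$ columns.

Let $G=\{1,\dots,h-1\}\times\{0,\dots,r+1\}$. Take independent copies $(W^g,L^g)$, $g\in G$, of the pair of level $n$ from Lemma~\ref{lem:hard}. For $D\subseteq G$, put
\[
z_D=T\prod_{g=(y,l)\in G}\go^l_y\,B^g,
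\qquad\text{where }B^g=\begin{cases}L^g&\text{if }g\in D,\\ W^g&\text{otherwise,}\end{cases}
\]
and the product is taken in a fixed order. The part of $z_D$ after $T$ has length $O(h^{2n+1})=o(M)$.

Start the automaton of $Y_l$ in row $y\ge1$ of the column of $S$. Player $\exists$ can reach exactly the blocks $B^g$ with $g$ in the set
\[
R(S,y,l)=\{(y,l)\}\cup(S\times\{0\}).
\]
We call these sets \emph{clauses}. They are pairwise distinct and have $c+1$ elements each, and there are $(r+1)(h-1)M$ of them. By Property~\ref{prop:eval}, we have $z_D\in Y$ if and only if $D$ contains no clause.

Call a clause $R$ \emph{good} if for all $D\subseteq R$ and $g\in R\setminus D$, the replacement of $W^g$ by $L^g$ in $z_D$ is $n$-safe. The rest of $z_D$ is independent of $(W^g,L^g)$. By Lemma~\ref{lem:hard}, a given clause therefore fails to be good with probability at most $(c+1)2^{c+1}\cdot2sn/h=o(1)$. Fix an outcome with at least the expected number of good clauses. This number is $(r+1-o(1))hM$.

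\smallskip\noindent\emph{One start cannot serve two clauses.}
All the words $z_D$ have the same length and the same layout, so they have the same starts. Say that a start $p$ \emph{detects} a clause $R$ if $\forall$ wins $p$ in $z_R$. Every clause is detected by some start, since $z_R\notin Y$.

Let $R\ne R'$ be good clauses, and let $p$ be a start that lies in no block $B^g$ with $g$ in the symmetric difference of $R$ and $R'$. We claim that $p$ does not detect both.

The set $D=R\cap R'$ has at most $c$ elements, so $z_D\in Y$, and there is a route from $p$ in $z_D$. It settles in at most one of the blocks $B^g$. The sets $R\setminus R'$ and $R'\setminus R$ are disjoint, so by symmetry we may assume that it settles in no $B^g$ with $g\in R\setminus R'$. Replace $W^g$ by $L^g$ for these $g$, one at a time. Each replacement is $n$-safe because $R$ is good. At each step, Lemma~\ref{lem:reroute} gives a route from $p$ that settles in none of the blocks still to be replaced. We end with a route from $p$ in $z_R$. Thus $p$ does not detect $R$, and the claim holds.

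\smallskip\noindent\emph{Counting.}
By the claim, a start outside the blocks $B^g$ detects at most one good clause. A start inside $B^g$ detects at most one good clause that contains $g$, and at most one that does not. There are $rhM$ starts in $T$ and $o(hM)$ starts elsewhere. Hence there are at most $(r+o(1))hM$ good clauses, a contradiction for large $h$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Property~\ref{prop:hp} and Theorems~\ref{thm:ex} and~\ref{thm:un} give $\Sigma_n\not\subseteq\Pi_n$ for all $n$, and $\Pi_n\not\subseteq\Sigma_n$ for all $n\ne2$.

Both $\Sigma_n$ and $\Pi_n$ are contained in $\Sigma_{n+1}\cap\Pi_{n+1}$. This intersection is a proper subclass of $\Sigma_{n+1}$ for all $n\ge1$, and of $\Pi_{n+1}$ for all $n\ge2$. In the remaining case, $\Pi_2$ contains the two incomparable classes $\Sigma_1$ and $\Pi_1$, so it differs from both.

Finally, $X_\infty\in\Alt$ lies in no $\Pi_n$, and hence in no level. \qed
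\end{proof}

\section{Conclusion}

The alternation hierarchy of plane-walking automata is strict at every level. Table~\ref{tab:summary} collects the relations between the classes. The separations of Theorems~\ref{thm:ex} and~\ref{thm:un} are already witnessed by totally periodic configurations.

\begin{table}[ht]
\centering
\caption{Relations between the alternation classes.}
\label{tab:summary}
\setlength{\tabcolsep}{0.7em}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
 & $n=1$ & $n=2$ & $n\ge3$\\ \hline
$\Sigma_n,\Pi_n\subsetneq\Sigma_{n+1},\Pi_{n+1}$ & \cite{HP} & Theorem~\ref{thm:main} & Theorem~\ref{thm:main}\\
$\Sigma_n\not\subseteq\Pi_n$ & \cite{HP} & Theorem~\ref{thm:ex} & Theorem~\ref{thm:ex}\\
$\Pi_n\not\subseteq\Sigma_n$ & \cite{HP} & open & Theorem~\ref{thm:un}
\end{tabular}
\end{table}

One inclusion between levels remains undecided: is $\Pi_2$ contained in $\Sigma_2$? The probe takes two phases, so the argument of Lemma~\ref{lem:tasks} does not reach this case. It would need blocks that a single existential phase can evaluate, but that have the same crossings whether they are won or lost.

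\end{document}
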